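\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}

\begin{document}

\title[A short proof of cusp formation]{A short proof of cusp formation for the Hoang-Radosz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Hoang and Radosz on a model for the
C\'ordoba-C\'ordoba-Fontelos equation: monotone solutions with a nondegenerate maximum blow up in
finite time, and the final profile is $C^2$ away from the origin and lies below a cusp.
We replace the original bootstrap argument by the observation that the square root of the stretching
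at the origin is concave in time. This gives the cusp bound with exponent $2/3$ for all such solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The transport equation
\begin{equation}\label{CCF}
\te_t+u\te_y=0,\qquad u=H\te,
\end{equation}
where $H$ is the Hilbert transform, is a one-dimensional model for the surface quasigeostrophic
equation. A.~C\'ordoba, D.~C\'ordoba and M.~A.~Fontelos \cite{CCF} showed that it has smooth solutions
which break down in finite time, and four further proofs were given by L.~Silvestre and V.~Vicol \cite{SV}.
In simulations, a maximum of $\te$ sharpens into a cusp, but these proofs do not describe the final profile.

To isolate the mechanism behind the cusp, V.~Hoang and M.~Radosz \cite{HR} applied the hyperbolic
approximation of \cite{KS,CKY} to even solutions of \eqref{CCF}. They arrived at the following problem
on $\R^+=[0,\infty)$:
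\begin{equation}\label{model}
\begin{split}
&\te_t+u\te_y=0,\\
&u_y(y,t)=\int_y^\infty\frac{\te_y(z,t)}{z}\,dz,\qquad u(0,t)=0.
\end{split}
\end{equation}
Their main result \cite[Theorem 2]{HR} concerns nonincreasing data $\te_0$ with a nondegenerate maximum
at the origin. It says that the solution has a limit at a finite singular time, that this limit is $C^2$
for $y>0$, and that it lies below a cusp $\te_0(0)-cy^\nu$ with some $\nu<1$.
A jump at the origin, called a needle, was not ruled out.

Recently, Y.~Li and W.~Zhang \cite{LZ} excluded the needle and found the sharp exponent, which is
approximately $0.569$. Their analysis gives a second route to the theorem of \cite{HR}. They derive an
exact ordinary differential equation in the particle label, bound its solutions by a barrier and pass to
the singular time. They then classify the possible limits at the origin by a phase-line argument and
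eliminate one of the two equilibria.

Our aim is to prove the theorem of \cite{HR} with as little work as possible. We need no bootstrap, barrier
or phase-line argument, and there are no parameters to choose. Blowup and the cusp bound, with $\nu=2/3$,
come from two computations of a few lines each, Lemmas \ref{lem_concave} and \ref{lem_cubic}.
Beyond calculus, we use only the basic existence theory for ordinary differential equations.

The rest of this section explains the idea and what it owes to earlier work. Section \ref{mainRes}
contains the statements. Section \ref{proofs} contains the proofs, including that of local existence.

\subsection{Idea of the proof.}
Let $\phi(x,t)$ be the stretching, i.e.\ the spatial derivative of the flow map, and let $\eps(t)=\phi(0,t)$.
The proof in \cite[Lemmas 4--6]{HR} involves two estimates,
\[
-\eps'(t)\geq c\,\eps(t)^\beta
\qquad\text{and}\qquad
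\phi(x,t)\leq\kappa\,\eps(t)\quad\text{for }x\leq\eps(t)^\beta .
\]
Each is deduced from the other. The circle is closed by a continuity argument, which requires three
compatibility conditions on $\beta$, $\kappa$ and a rescaling of the labels. These are met by taking
$\beta$ close to $1$.

We observe that the first estimate holds with $\beta=1/2$ for a reason unrelated to the second.
The compression rate $\al(t)=-u_y(0,t)$ satisfies
\begin{equation}\label{riccati}
\al'\geq\tfrac12\al^2,
\end{equation}
and this says exactly that $\sqrt{\eps}$ is concave. So $\sqrt\eps$ always decreases at least as fast as it
does initially. The second estimate then follows by one integration.

Inequalities of Riccati type are a familiar way to prove blowup for \eqref{CCF}, see \cite{CCF,SV}.
Linearizing them by a root of the Jacobian is also classical: for the Hunter-Saxton equation \cite{HS},
the analogue of \eqref{riccati} is an equality and $\sqrt\phi$ is affine in time.
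From \cite{HR} we take the Lagrangian formulation, the comparison of $\phi(x,t)$ with $\eps(t)$ at the time
when $\eps(t)^\beta=x$, and the treatment of the limit away from the origin. All of this is proved again
below. What is new, to our knowledge, is \eqref{riccati} for the model \eqref{model} and its use in
controlling the final profile.

\section{Main results}\label{mainRes}

Let $C_0^2(\R^+)$ denote the $C^2$ functions on $\R^+$ that vanish for large $y$.
Throughout, the initial data satisfy the hypotheses of \cite{HR}:
\begin{equation}\label{data}
\te_0\in C_0^2(\R^+),\quad \te_0\geq0,\quad \te_0'\leq0,\quad \te_0'(0)=0,\quad \te_0''(0)<0 .
\end{equation}
We also use the same class of solutions,
\begin{equation}\label{class}
\te\in C([0,T),C_0^2(\R^+))\cap C^1([0,T),C^1(\R^+)),\qquad \te_y(0,t)=0 .
\end{equation}
The first theorem is the routine local theory, and the second is the main result.

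\begin{theorem}\label{thmLocal}
Assume \eqref{data}. Then \eqref{model} has a unique solution in the class \eqref{class} with initial
value $\te_0$, defined on a maximal interval $[0,T_s)$, $0<T_s\leq\infty$.
If $\te_0\in C^3(\R^+)$, then also $\te\in C^1([0,T_s),C_0^2(\R^+))$.
\end{theorem}

\begin{theorem}\label{thmCusp}
Assume \eqref{data}. Then $T_s$ is finite, and $\te_{yy}(0,t)\to-\infty$ as $t\to T_s$. The limit
\[
\te(y,T_s)=\lim_{t\to T_s}\te(y,t)
\]
exists for every $y\in\R^+$, and $\te(\cdot,T_s)\in C^2(0,\infty)$.
There is a constant $c>0$, depending on $\te_0$, such that
\begin{equation}\label{cusp}
\te(y,T_s)\leq\te_0(0)-c\,\min\{y,1\}^{2/3}\qquad(y\in\R^+).
\end{equation}
\end{theorem}

This is \cite[Theorem 2]{HR} with $\nu=2/3$. Our wording differs in two places, where the
statement in \cite{HR} cannot be taken literally.

First, the bound is written there as $\te(y,T_s)\leq\te_0(0)-cy^\nu$ on all of $\R^+$.
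Since $\te\geq0$, this can only hold on bounded intervals. Our bound \eqref{cusp} gives it on every
interval $[0,R]$, $R\geq1$, with constant $cR^{-2/3}$, and in particular on the whole support of
the solution.

Second, the regularity before $T_s$ is written there as $C^1([0,T_s),C_0^2(\R^+))$, whereas the solution
is constructed in the class \eqref{class}. The stronger property forces $\te_0\in C^3(0,\infty)$,
because $\te_0'=-\te_t(\cdot,0)/u(\cdot,0)$ and $u(\cdot,0)$ is negative and $C^2$ on $(0,\infty)$.
For $C^3$ data it is part of Theorem \ref{thmLocal}.

\section{Proofs}\label{proofs}

\subsection{The equation for the stretching.}
Put $w=-\te_0'$. By \eqref{data}, there are $K,L>0$ with
\[
0\leq w(x)\leq Kx\quad(x\geq0),\qquad \te_0(x)=0\quad(x\geq L).
\]
The Lagrangian form of \eqref{model} is
\begin{equation}\label{lagr}
\begin{split}
&\phi_t=-A\phi,\qquad \phi(x,0)=1,\\
&A(x,t)=\int_x^\infty\frac{w(z)}{\Phi(z,t)}\,dz,\qquad \Phi(x,t)=\int_0^x\phi(z,t)\,dz .
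\end{split}
\end{equation}
Solutions of \eqref{lagr} are understood to be positive, with $\phi$ and $\phi_t$ continuous on
$\R^+\times[0,T)$. Integration in time gives
\begin{equation}\label{expo}
\phi(x,t)=\exp\left(-\int_x^\infty\int_0^t\frac{w(z)}{\Phi(z,s)}\,ds\,dz\right).
\end{equation}
Hence $\phi$ is nondecreasing in $x$, nonincreasing in $t$, and equal to $1$ for $x\geq L$. We set
\[
\ell(t)=\sqrt{\phi(0,t)} .
\]
The monotonicity in $x$ shows that for $x>0$
\begin{equation}\label{basic}
\ell(t)^2x\leq\Phi(x,t)\leq x\phi(x,t)\leq x,
\qquad 0\leq\frac{w(x)}{\Phi(x,t)}\leq\frac{K}{\ell(t)^2}.
\end{equation}
We write $X(\cdot,t)$ for the inverse of $\Phi(\cdot,t):\R^+\to\R^+$.

\begin{lemma}\label{lem_equiv}
The solutions of \eqref{model} in the class \eqref{class} with initial value $\te_0$ are exactly the functions
\begin{equation}\label{transport}
\te(y,t)=\te_0(X(y,t)),
\end{equation}
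where $\phi$ solves \eqref{lagr} on $[0,T)$. They satisfy $\te_{yy}(0,t)=\te_0''(0)/\ell(t)^4$,
and they belong to $C^1([0,T),C^2_0(\R^+))$ if $\te_0\in C^3(\R^+)$.
\end{lemma}

\begin{proof}
Whenever \eqref{transport} holds, the substitution $y=\Phi(z,t)$ gives
\begin{equation}\label{subst}
\int_{\Phi(x,t)}^\infty\frac{\te_y(y,t)}{y}\,dy=-A(x,t).
\end{equation}

Let $\te$ be a solution in the class \eqref{class}. The velocity depends linearly on $\te$, and
$\|u_y\|_\infty\leq C\|\te\|_{C^2}$: use $|\te_y(z,t)|\leq z\|\te_{yy}\|_\infty$ for $z\leq1$ and integrate
by parts for $z\geq1$. So $u_y$ is continuous, and bounded on compact time intervals.
Since $u(0,t)=0$, the flow $\Phi$ of $u$ consists of increasing $C^1$ diffeomorphisms of $\R^+$.
The scalar is constant along trajectories, which is \eqref{transport}, and $\phi=\Phi_x$ satisfies
$\phi_t=u_y(\Phi,t)\phi$. By \eqref{subst}, this is \eqref{lagr}.

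Conversely, let $\phi$ solve \eqref{lagr}. The quotient
\begin{equation}\label{quot}
\frac{w(x)}{\Phi(x,t)}=\frac{\int_0^1w'(\si x)\,d\si}{\int_0^1\phi(\si x,t)\,d\si}
\end{equation}
is continuous in $(x,t)$ up to $x=0$, and by \eqref{expo} so is $\phi_x$. Thus $X$ is $C^1$ and
$X_{yy}$ is continuous. Define $\te$ by \eqref{transport} and $u$ by $u(\Phi,t)=\Phi_t$.
Then $\te_t+u\te_y=0$, $u(0,t)=0$ and $u_y(\Phi,t)=\phi_t/\phi=-A$, so \eqref{model} holds by \eqref{subst}.
The functions $\te$, $\te_y$, $\te_{yy}$, $\te_t=-u\te_y$ and $\partial_y\te_t$ are continuous. They vanish
for $y\geq L$, because $X(y,t)\geq y$. The chain rule and $\te_0'(0)=0$ give $\te_y(0,t)=0$ and the
formula for $\te_{yy}(0,t)$. In particular, \eqref{class} holds.

If $\te_0\in C^3(\R^+)$, then \eqref{quot} has a continuous $x$-derivative. Hence $\phi_{xx}$ and
$\te_{yyy}$ are continuous. Since $u_{yy}=-\te_y/y$ is continuous as well, so is $\partial_y^2\te_t$.
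\end{proof}

\subsection{Local existence.}

\begin{proof}[Proof of Theorem \ref{thmLocal}]
As $\phi=1$ for $x\geq L$, we may regard \eqref{lagr} as an ordinary differential equation on the open set
of positive functions in $C[0,L]$. If $\phi,\tilde\phi\geq\de>0$, their primitives satisfy
\[
0\leq\frac{w}{\Phi}\leq\frac K\de,\qquad
\left|\frac w\Phi-\frac w{\tilde\Phi}\right|\leq\frac K{\de^2}\,\|\phi-\tilde\phi\|_\infty .
\]
So the map $\phi\mapsto-A\phi$ is bounded and Lipschitz on each set $\{\de\leq\phi\leq2\}$.
The Picard-Lindel\"of theorem gives a unique solution on a maximal interval $[0,T_s)$,
and Lemma \ref{lem_equiv} transfers this to \eqref{model}.
\end{proof}

The same bounds give a uniform existence time for all initial values in $\{2\de\leq\phi\leq1\}$.
Since $\ell(t)^2\leq\phi(\cdot,t)\leq1$ and $\ell$ is nonincreasing, it follows that
\begin{equation}\label{cont}
\lim_{t\to T_s}\ell(t)=0\qquad\text{if }T_s<\infty .
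\end{equation}

\subsection{Proof of Theorem \ref{thmCusp}.}

\emph{The two estimates.} Let
\[
b=\frac12\int_0^L\frac{w(x)}{x}\,dx>0 .
\]

\begin{lemma}\label{lem_concave}
The function $\ell$ is concave, and $\ell'\leq-b$ on $[0,T_s)$.
\end{lemma}

\begin{proof}
Let $\al(t)=A(0,t)$. We have $-\Phi_t(x,t)=\int_0^xA\phi\,dz$, and $A$ is nonincreasing in $x$. Therefore
\[
A\leq\frac{-\Phi_t}{\Phi}\leq\al .
\]
By the upper bound and \eqref{basic}, we may differentiate $\al=\int_0^Lw/\Phi\,dx$ under the integral sign.
The lower bound and $w/\Phi=-A_x\geq0$ then give
\[
\al'=\int_0^L\frac w\Phi\cdot\frac{-\Phi_t}{\Phi}\,dx\geq\int_0^L(-A_x)A\,dx=\frac{\al^2}2 .
\]
Since $\ell'=-\frac12\al\ell$, we obtain $\ell''=-\frac12\left(\al'-\frac12\al^2\right)\ell\leq0$.
Hence $\ell'\leq\ell'(0)=-b$.
\end{proof}

In particular $0<\ell(t)\leq1-bt$, so that $T_s\leq1/b$. By \eqref{cont}, $\ell$ decreases from $1$ to $0$,
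and Lemma \ref{lem_equiv} gives $\te_{yy}(0,t)\to-\infty$.
We denote by $\phi(x,T_s)$ and $\Phi(x,T_s)$ the monotone limits as $t\to T_s$.

\begin{lemma}\label{lem_cubic}
For all $x>0$ we have $\Phi(x,T_s)\leq e^{K/b}x^3$.
\end{lemma}

\begin{proof}
For $x\geq1$ this follows from $\Phi\leq x$. For $0<x<1$, let $t<T_s$ be the time at which $\ell(t)=x$.
By \eqref{expo}, \eqref{basic} and Lemma \ref{lem_concave},
\begin{align*}
\log\frac{\phi(x,t)}{\phi(0,t)}
&=\int_0^x\int_0^t\frac{w(z)}{\Phi(z,s)}\,ds\,dz
\leq Kx\int_0^t\frac{ds}{\ell(s)^2}\\
&\leq\frac{Kx}{b}\int_0^t\frac{-\ell'(s)}{\ell(s)^2}\,ds
\leq\frac{Kx}{b\,\ell(t)}=\frac Kb .
\end{align*}
As $\phi(0,t)=x^2$, we conclude that $\Phi(x,T_s)\leq\Phi(x,t)\leq x\phi(x,t)\leq e^{K/b}x^3$.
\end{proof}

\emph{Passage to the singular time.}
By dominated convergence, $\Phi(x,T_s)=\int_0^x\phi(z,T_s)\,dz$. This function is continuous and
nondecreasing, and it has slope $1$ for $x\geq L$. Its zero set is therefore an interval $[0,s_0]$
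with $0\leq s_0\leq L$. If $x>s_0$, then $\Phi(z,s)\geq\Phi(x,T_s)>0$ for all $z\geq x$ and $s<T_s$.
Again by dominated convergence,
\[
I(z)=\int_0^{T_s}\frac{ds}{\Phi(z,s)}
\]
is finite and continuous on $(s_0,\infty)$, and \eqref{expo} becomes
\[
\phi(x,T_s)=\exp\left(-\int_x^\infty w(z)I(z)\,dz\right)\qquad(x>s_0).
\]
The right-hand side is positive and $C^1$. Hence $\Phi(\cdot,T_s)$ is a $C^2$ diffeomorphism of
$(s_0,\infty)$ onto $(0,\infty)$. Let $X(\cdot,T_s)$ be its inverse.

Fix $y>0$. If $s_0<x_1<X(y,T_s)<x_2$, then $\Phi(x_1,t)<y<\Phi(x_2,t)$ for $t$ close to $T_s$, that is,
$x_1<X(y,t)<x_2$. Thus $X(y,t)\to X(y,T_s)$, and by \eqref{transport} the limit
\[
\te(y,T_s)=\te_0(X(y,T_s))
\]
exists and is $C^2$ on $(0,\infty)$. At the origin, $\te(0,t)=\te_0(0)$ for all $t$.

Finally, \eqref{data} gives a constant $c_0>0$ such that
\[
\te_0(x)\leq\te_0(0)-c_0\min\{x,1\}^2\qquad(x\geq0),
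\]
by Taylor's formula near $0$ and by monotonicity elsewhere. Lemma \ref{lem_cubic} shows that
$X(y,T_s)\geq(e^{-K/b}y)^{1/3}$. Together, these two inequalities give \eqref{cusp} with
$c=c_0e^{-2K/(3b)}$. Theorem \ref{thmCusp} is proved. \qed

\begin{remark}
It is shown in \cite[Lemma 2.2]{LZ} that $T_s\geq1/(2b)$. Our bound $T_s\leq1/b$ therefore gives the singular
time up to a factor of two. The exponent $2/3$ is not optimal; for the sharp value we refer to
\cite[Theorem 1.2]{LZ}.
\end{remark}

\begin{remark}
A needle corresponds to $s_0>0$, and the proof above did not need to decide whether this happens.
By \cite[Theorem 1.1]{LZ}, it does not. Here is a short way to see this, which uses the cancellation in
\cite[(3.3)]{LZ} but no barrier. Let $x>0$ and $m(x)=\te_0(0)-\te_0(x)>0$. Integration by parts gives
$-\Phi_t=\int_0^xA\phi\,dz=A\Phi+m$, and hence
\[
\partial_t\frac{\Phi}{\phi}=-\frac m\phi .
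\]
The quotient $\Phi/\phi$ starts at $x$ and stays positive. Since $\Phi(2x,t)\geq x\phi(x,t)$, we get
\[
I(2x)\leq\frac1x\int_0^{T_s}\frac{dt}{\phi(x,t)}\leq\frac1{m(x)} .
\]
So $I$ is finite on $(0,\infty)$. As $I$ is nonincreasing, \eqref{expo} yields
$\phi(x,T_s)\geq e^{-\te_0(x)I(x)}>0$ for all $x>0$.
Thus $s_0=0$, and $\te(\cdot,T_s)$ is continuous at the origin.
\end{remark}

\end{document}
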